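\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ts}{\theta_\star}

\title{Logarithmic mixing of the Particle Gibbs sampler\\ with unknown parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particle Gibbs (PG) sampler simulates jointly the static parameter and the hidden trajectory of a state space model. Existing guarantees for this joint chain use a number of particles proportional to the number $T$ of observations, and they do not determine how many iterations are needed. We show that, with ancestor sampling, two particles and a single sweep per parameter update are enough. Under mixing and boundedness assumptions we prove that:
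\emph{(i)} each iteration contracts the relative entropy to the joint posterior at a rate at least of order $\min(1,\rho/T)$, where $\rho$ is the log-Sobolev constant of the marginal posterior of the parameter, and
\emph{(ii)} for regular, possibly misspecified models, the sampler converges in $O(\ln T)$ sweeps of linear cost.
The second statement holds from every initial state if the limiting log-likelihood has no spurious stationary point. Otherwise it holds, after a burn-in of the trajectory, from every parameter value that is more likely than all such points. We check the mixing and moment assumptions for two families of models.\par
\vspace{1ex}
\noindent\textit{Keywords:} Particle Gibbs, Ancestor sampling, Bayesian parameter inference, Relative entropy, State space models
\end{abstract}

\section{Introduction}

Bayesian inference in a state space model concerns two unknowns, a static parameter $\theta$ and a hidden trajectory $X_{1:T}$. Their posterior distribution given the observations $Y_{1:T}$ is seldom tractable, since even the likelihood of $\theta$ is an integral over $T$ variables. The particle Markov chain Monte Carlo methods of \citet{ADH} are the standard general-purpose tools for this problem. They come in two forms. The particle marginal Metropolis--Hastings sampler replaces the likelihood by an unbiased estimate. The particle Gibbs (PG) sampler alternates a draw of $\theta$ given the trajectory with one sweep of a conditional particle filter.

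A basic question is how the cost of these algorithms grows with $T$. The first is usually tuned with a number $N$ of particles proportional to $T$ \citep{DPDK}, so that one iteration costs $O(T^2)$. Correlating successive likelihood estimates helps, and for independent latent variables the analysis of \citet{DDP} points to a cost of order $T^{3/2}$. For PG, uniform ergodicity of the sweep was proved by \citet{CS}, \citet{LDM} and \citet{ALV}. The last two papers give explicit bounds, which are stable when $N$ grows at least linearly with $T$. \citet{ALV} also show that the joint chain inherits geometric ergodicity from the ideal Gibbs sampler, in which the trajectory is drawn exactly.

Much more is known when $\theta$ is held fixed. The sweep can be stabilized by blocking \citep{SLM}, by backward sampling \citep{Wh}, or by ancestor sampling \citep{LJS}. For backward sampling under strong mixing, \citet{LSV} obtained a mixing time $O(T)$ with a large but fixed $N$. \citet{KLSV} improved this to the optimal order $\ln T$. Recent work addresses the tuning of $N$ \citep{LV} and the design of the backward step \citep{Cor}.

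These results leave open the problem for which PG was designed: does a near-linear cost suffice when $\theta$ is unknown? There are two obstacles. First, one has to control the ideal Gibbs sampler. Its rate is related to the fraction of missing information \citep{LWK,SR}, but the rigorous large-sample mixing bounds that we know of concern conditionally independent groups of latent variables \citep{AZ}. Second, $\theta$ changes after every sweep, so the trajectory never has time to equilibrate. Spectral comparisons \citep{ALV,QJW} address this point. However, they lose a factor $T$ when the initial density is exponentially large in $T$, and a spurious mode of the likelihood can destroy the spectral gap.

We answer the question positively for models whose hidden chain is strongly mixing. For every $N\ge2$ and under standard regularity conditions, PG with ancestor sampling reaches the joint posterior in $O(\ln T)$ iterations. In total it uses $O(NT\ln T)$ operations and $O(\ln T)$ draws from the complete-data posterior of $\theta$. To our knowledge, this is the first near-linear guarantee for a particle MCMC method with unknown parameters. The proof also covers the ideal Gibbs sampler, such as the classical one for finite hidden Markov models \citep{Chib}.

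One of our estimates comes from the minorization argument of \citet{LDM}. They bound the weight of the reference particle by its supremum, remove one more particle from the normalizing sum so that numerator and denominator become independent, and apply Jensen's inequality. Over the whole record, this shows that the sweep forgets the entire reference trajectory with a probability that is exponentially small in $T/N$. We show that the sweep forgets a \emph{fixed fraction} of the coordinates, chosen independently at random, and apply their argument to one time step at a time to bound this fraction. This loss of information can be measured in relative entropy, which also accounts for the update of $\theta$.

Several other ingredients are borrowed. The coins in Section~\ref{sec:erasure} are a splitting in the sense of \citet{Num}, and comparison with an erasure channel is a familiar device in information theory \citep{PW}. Section~\ref{sec:entropy} follows the entropy factorization method for spin systems \citep{Cesi,DPP,CP}. The concentration bound in Section~\ref{sec:param} goes back to \citet{Mar}. It is combined with a log-Sobolev inequality as in the two-scale arguments of \citet{OR} and \citet{GOVW}; see also \citet{CJ} for the EM algorithm.

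Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:pg} defines the sampler. The two main theorems are stated in Section~\ref{sec:main} and applied to examples in Section~\ref{sec:examples}. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain their proofs.

\section{Notations and problem statement}\label{sec:notation}

Let $\X$ be a Polish space with a probability measure $\gamma$. Let $\Theta\subset\mathbb R^d$ be compact and convex with non-empty interior, and let $p_0$ be a positive $C^2$ prior density on $\Theta$. The hidden chain has transition density $m^\theta(x,x')$ with respect to $\gamma$. We write its initial density as $m^\theta(x_0,\cdot)$, where $x_0$ is a dummy point that is included whenever the first argument of $m^\theta$ varies. The observation density is $g^\theta(x,y)>0$. Set
\[
\psi^\theta(x,x',y)=\ln m^\theta(x,x')+\ln g^\theta(x',y),\qquad
\Psi^\theta(x_{1:T})=\sum_{t=1}^T\psi^\theta(x_{t-1},x_t,Y_t).
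\]
The log-likelihood and the joint smoothing distribution are
\[
\ell_T(\theta)=\ln\int e^{\Psi^\theta}\,\dd\gamma^{\otimes T},\qquad
\phi^\theta(\dd x)=e^{\Psi^\theta(x)-\ell_T(\theta)}\gamma^{\otimes T}(\dd x).
\]
The marginal posterior of the parameter has density $\pi(\theta)\propto p_0(\theta)e^{\ell_T(\theta)}$. Our target is the joint posterior
\[
\Pi(\dd\theta,\dd x)=\pi(\theta)\,\dd\theta\,\phi^\theta(\dd x).
\]
We write $\phi$ for its marginal on $\X^T$, and $\pi(\theta\mid x)\propto p_0(\theta)e^{\Psi^\theta(x)}$ for the complete-data posterior.

Relative entropy is denoted by $\mathrm{KL}$, and $\tv{\mu-\lambda}=\sup_A|\mu(A)-\lambda(A)|$. We use freely the chain rule, the data processing inequality, Pinsker's inequality $2\tv{\mu-\lambda}^2\le\KL{\mu}{\lambda}$, and the variational inequality
\begin{equation}\label{eq:gibbs}
\mu(F)\le\KL{\mu}{\lambda}+\ln\lambda(e^F).
\end{equation}

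\section{The particle Gibbs sampler}\label{sec:pg}

Fix $N\ge2$, a parameter $\theta$ and a reference trajectory $x\in\X^T$. One \emph{sweep} of the conditional bootstrap filter with ancestor sampling performs the following steps for $t=1,\dots,T$.
\begin{enumerate}[label=\arabic*.]
\item If $t\ge2$, draw ancestor indices $A_t^1,\dots,A_t^N$ independently, with
\[
\PP(A_t^i=j)\propto\omega_{t-1}^j\quad(i<N),\qquad
\PP(A_t^N=j)\propto\omega_{t-1}^j\,m^\theta(X_{t-1}^j,x_t).
\]
\item For $i<N$, draw $X_t^i$ independently from the density $m^\theta(X_{t-1}^{A_t^i},\cdot)$, or from the initial density if $t=1$. We call these particles \emph{fresh}.
\item Set $X_t^N=x_t$, and set $\omega_t^i=g^\theta(X_t^i,Y_t)$ for all $i$.
\end{enumerate}
Finally, draw an index $J$ with $\PP(J=j)\propto\omega_T^j$ and return the ancestral line of $X_T^J$.

This defines a Markov kernel $P^\theta$ on $\X^T$, at a cost of $O(NT)$ operations. \citet{LJS} proved that $\phi^\theta P^\theta=\phi^\theta$ for every $N$, and that for the bootstrap filter $P^\theta$ coincides with the kernel obtained by backward sampling.

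One \emph{iteration} of the PG sampler moves from $(\theta,x)$ to $(\theta',x')$ by drawing
\[
\theta'\sim\pi(\cdot\mid x),\qquad x'\sim P^{\theta'}(x,\cdot).
\]
Its kernel $K$ leaves $\Pi$ invariant and does not depend on the current value of $\theta$.

\section{Main results}\label{sec:main}

We begin with a bound that holds for a fixed observation record. We then let $T$ grow and replace its functional inequality by conditions on the limiting log-likelihood.

\subsection{Contraction of relative entropy}

\begin{enumerate}[label=(\textsf{A}-\arabic*),series=hyp]
\item\label{A1} There are constants with $0<\sigma_-\le m^\theta(x,x')\le\sigma_+$ for all $\theta,x,x'$.
\item\label{A2} The map $\theta\mapsto\psi^\theta(x,x',y)$ is $C^1$. There is a function $b\ge1$ such that $|\psi^\theta(x,x',y)|\le b(y)$ and $|\nabla_\theta\psi^\theta(x,x',y)|\le b(y)$ for all $\theta,x,x',y$.
\end{enumerate}
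Write $b_t=b(Y_t)$ and define
\[
\kappa=\frac{\sigma_+}{\sigma_-},\qquad n_0=1+\lceil\kappa\ln(5\kappa^2)\rceil,\qquad n=5n_0,\qquad V_T=(1+\kappa)^2\sum_{t=1}^Tb_t^2 .
\]
The quality of the particle proposals enters through
\[
B(y)=\sup_{\theta\in\Theta}\frac{\sup_{x'}g^\theta(x',y)}{\inf_x\int m^\theta(x,x')g^\theta(x',y)\gamma(\dd x')},\qquad B_T=\max_{t\le T}B(Y_t),
\]
and through the constants
\begin{equation}\label{eq:eps}
\epsilon=\epsilon_{T,N}=\left(\frac{N-1}{N-1+(\kappa+1)B_T}\right)^{N},\qquad \alpha=\alpha_{T,N}=\frac{\epsilon^{\,n}}2 .
\end{equation}
Note that $\epsilon\ge e^{-2(\kappa+1)B_T}$ for all $N\ge 2$, and also $\epsilon\ge(1+(\kappa+1)B_T)^{-N}$. We say that $\pi$ satisfies $\mathrm{LSI}(\rho)$ if, for every positive $C^1$ function $h$ with $\pi(h)=1$,
\[
\int h\ln h\,\dd\pi\le\frac1{2\rho}\int|\nabla\ln h|^2\,h\,\dd\pi .
\]

\begin{theorem}\label{th:1}
Assume \ref{A1} and \ref{A2}, and let $\pi$ satisfy $\mathrm{LSI}(\rho)$. Let $\nu$ be a distribution on $\Theta\times\X^T$ with marginal $\mu$ on $\X^T$. Then, for every $N\ge2$,
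\[
\KL{\nu K}{\Pi}\le\Big(1-\frac{\alpha\rho}{\rho+V_T}\Big)\KL{\mu}{\phi}\le\Big(1-\frac{\alpha\rho}{\rho+V_T}\Big)\KL{\nu}{\Pi}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:proof1} contains the full argument, which runs as follows. Let $S_t$ be the total weight of the fresh particles at time $t$, and let $G_t=\sup_x g^\theta(x,Y_t)$. Whatever the value of $x_t$, each selection from generation $t$ avoids the reference particle with probability at least $S_t/(S_t+\kappa G_t)$. Jensen's inequality then shows that the sweep can be simulated without reading $x_t$ with probability $\epsilon$, independently over $t$. Erasing these coordinates removes a fraction $\alpha$ of the conditional entropy of the trajectory given $\theta$. Finally, just after $\theta$ has been drawn, this conditional entropy is at least a fraction $\rho/(\rho+V_T)$ of the total.
\end{proof}

A deterministic initial trajectory typically has infinite relative entropy, but this costs only a logarithmic number of extra iterations. For $\delta\in(0,1)$, set
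\begin{equation}\label{eq:k1}
k_1=\big\lceil\epsilon^{-1}\ln(2T/\delta)\big\rceil,\qquad \Lambda=\ln2+T\ln(k_1N\sigma_+)+2\sum_{t=1}^Tb_t .
\end{equation}

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{th:1}, $\sup_{\theta,x}\tv{K^k((\theta,x),\cdot)-\Pi}\le\delta$ for all
\[
k\ge k_1+\Big\lceil\frac1\alpha\Big(1+\frac{V_T}{\rho}\Big)\ln\frac{2\Lambda}{\delta^2}\Big\rceil .
\]
\end{corollary}
The proof is given in Section~\ref{sec:start}. If $B_T=O(1)$, $V_T=O(T)$ and $\rho$ is of order $T$, the bound is $O(\ln(T/\delta))$ for fixed $N$. It has no explicit dependence on $d$.

\begin{remark}
Apply Theorem~\ref{th:1} to $\nu=(1+sf)\Pi$, with $f$ bounded and centred, and let $s\to0$. This shows that the squared norm of $K$ on centred functions of $L^2(\Pi)$ is at most $1-\alpha\rho/(\rho+V_T)$. Hence the integrated autocorrelation time of every square integrable function is at most $4(\rho+V_T)/(\alpha\rho)$.
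\end{remark}

\subsection{Moment assumption and large samples}

The likelihood of a state space model often has several modes, and $\rho$ may then be exponentially small. The next result does not assume a log-Sobolev inequality. Nor does it assume that the data come from the model.

\begin{enumerate}[label=(\textsf{A}-\arabic*),resume=hyp]
\item\label{A3} The process $(Y_t)$ is stationary and ergodic. The map $\theta\mapsto\psi^\theta(x,x',y)$ is $C^3$, and its second and third derivatives are also bounded in norm by $b(y)$. Moreover $\E[b(Y_1)^3]<\infty$, and $\E[B(Y_1)^r]<\infty$ for some $r>0$.
\end{enumerate}
Under \ref{A1}--\ref{A3}, $\ell_T/T$ converges almost surely in $C^2(\Theta)$ to a deterministic function $\ell$ (Lemma~\ref{lem:lik}).
\begin{enumerate}[label=(\textsf{A}-\arabic*),resume=hyp]
\item\label{A4} The function $\ell$ has a unique maximizer $\ts$. It lies in the interior of $\Theta$, and $\nabla^2\ell(\ts)$ is negative definite.
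\end{enumerate}
For a well-specified model with an interior true parameter, \ref{A4} is the usual requirement of identifiability and non-singular Fisher information \citep{DMR}. Define the set of stationary points, and the height of the best spurious one, by
\[
\mathcal S=\{\theta\in\Theta:\ \langle\nabla\ell(\theta),\theta'-\theta\rangle\le0\text{ for all }\theta'\in\Theta\},\qquad
\ell_\dagger=\sup_{\mathcal S\setminus\{\ts\}}\ell ,
\]
with $\sup\emptyset=-\infty$. The set $\mathcal S$ is compact and $\ts$ is isolated in it, so $\ell_\dagger<\ell(\ts)$.

\begin{theorem}\label{th:2}
Assume \ref{A1}--\ref{A4} and fix $N\ge2$. There is a deterministic constant $C_\star$ such that, with $k_T=\lceil C_\star\alpha_{T,N}^{-1}\ln T\rceil$, the following holds almost surely as $T\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal S=\{\ts\}$, then
\[
\sup_{\theta,x}\tv{K^{k_T}((\theta,x),\cdot)-\Pi}\to0 .
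\]
\item In general, let $\nu_{\theta,x}=\delta_\theta\otimes(P^\theta)^{k_T}(x,\cdot)$ be the law obtained from $k_T$ sweeps with the parameter held at $\theta$. For every $l\in(\ell_\dagger,\ell(\ts)]$,
\[
\sup_{\theta:\,\ell(\theta)\ge l}\ \sup_x\tv{\nu_{\theta,x}K^{k_T}-\Pi}\to0 .
\]
\end{enumerate}
If $B$ is bounded, then $k_T=O(\ln T)$. If $B(Y_1)$ has moments of all orders, then $k_T=T^{o(1)}$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof2}.
\end{proof}

Since the convergence in (ii) is uniform, any strongly consistent estimator is an admissible starting value. The limit is the full posterior, not its restriction to a neighbourhood of $\ts$.

\begin{remark}
The order $\ln T$ cannot be improved for worst-case initial states, by the argument that \citet{KLSV} use for a known parameter. Suppose that $\gamma$ has no atoms and that $g^\theta(x,y)\le Rg^\theta(x',y)$ for all arguments. In the backward sampling form of the sweep, each $x_t$ is retained with conditional probability at least $p=1/(N\kappa R)$. After $k$ iterations, some initial coordinate is therefore still present with probability at least $1-(1-p^k)^T$. This event is $\Pi$-null.
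\end{remark}

\begin{remark}
If the sweep is replaced by an exact draw from $\phi^\theta$, both theorems hold with $\alpha=1$ and no condition on $B$. Indeed, Proposition~\ref{prop:sweep} is then trivial, and one iteration gives a finite entropy by \eqref{eq:dens}. If $\theta$ is drawn only approximately, with error $\delta'$ in total variation, the error after $k$ iterations increases by at most $k\delta'$.
\end{remark}

\begin{remark}
The constant $\alpha$ is conservative, and it does not reflect the benefit of using many particles. Assumption~\ref{A1} is the mixing condition of \citet{KLSV}. It excludes Gaussian autoregressions on the whole line, about which we make no claim.
\end{remark}

\section{Examples}\label{sec:examples}

We check \ref{A1}--\ref{A3} for two families of models. In both, the data are stationary and ergodic, and \ref{A4} is a condition on the chosen parametrization.

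\subsection{A nonlinear autoregression observed in noise}

Let $\X=\mathbb R$, let $\gamma$ be a Student distribution, and consider
\[
X_1\sim\gamma,\qquad X_{t+1}=f^\theta(X_t)+s_1(\theta)W_{t+1},\qquad Y_t=\tilde f^\theta(X_t)+s_2(\theta)U_t ,
\]
with independent noise variables and $W_t\sim\gamma$. Suppose that $f^\theta$ and $\tilde f^\theta$ are $C^3$ in $\theta$, and bounded together with these derivatives. Suppose also that $s_1$ and $s_2$ are positive and $C^3$.

A bounded shift and rescaling changes a Student density by a bounded factor, so \ref{A1} holds. The $j$th derivative of the logarithm of a Student density at $z$ is $O((1+|z|)^{-j})$. Hence the first three derivatives of $\ln m^\theta$ in $\theta$ are bounded.

If $U_t$ has a Student distribution, then $B$ is bounded and we may take $b(y)=C\ln(2+|y|)$. Theorem~\ref{th:2} gives $O(\ln T)$ sweeps as soon as $\E[\ln^3(2+|Y_1|)]<\infty$. If $U_t$ is Gaussian, we may take $b(y)=C(1+y^2)$, and $B(y)\le e^{C(1+|y|)}$. For data with Gaussian tails, $T^{o(1)}$ sweeps then suffice.

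\subsection{A finite hidden Markov model with Gaussian emissions}

Let $\X$ be finite, and let both $\gamma$ and the initial law be uniform. The parameter consists of the free transition probabilities and of the mean and standard deviation in each state. Let $\Theta$ keep all transition probabilities above some $p_{\min}>0$ and all standard deviations away from zero. Label switching can be excluded by linear constraints on the means.

Assumptions \ref{A1}--\ref{A3} hold with $b(y)=C(1+y^2)$, provided that $\E[Y_1^6]<\infty$. The ratio $\sup_xg^\theta(x,y)/\inf_xg^\theta(x,y)$ is unbounded in $y$, so the likelihood assumption of \citet{KLSV} fails. Nevertheless $B\le1/p_{\min}$, because Jensen's inequality requires only the \emph{mean} weight of a fresh particle to be large. Both PG and the ideal Gibbs sampler therefore converge in $O(\ln T)$ iterations, in the sense of Theorem~\ref{th:2}.

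\section{Proof of Theorem~\ref{th:1}}\label{sec:proof1}

Throughout this section the observations are fixed, and \ref{A1} and \ref{A2} are in force. In Sections~\ref{sec:erasure} and~\ref{sec:entropy} the parameter is fixed as well. Their purpose is a bound for one sweep that can be reused each time $\theta$ changes.

\subsection{The sweep erases coordinates}\label{sec:erasure}

The first lemma is the one-step estimate of \citet{LDM}, adapted to weights that need not have the same law.

\begin{lemma}\label{lem:jensen}
Let $\omega^1,\dots,\omega^{N-1}$ be independent, with values in $[0,G]$ and means at least $G/B_T$. Let $S$ be their sum and $\eta=S/(S+\kappa G)$. Then $\E[\eta^N]\ge\epsilon$.
\end{lemma}
\begin{proof}
In the $i$th term of $\eta$, bound $\omega^i$ by $G$ in the denominator. Independence and the convexity of $z\mapsto1/z$ give
\[
\E[\eta]\ge\sum_{i<N}\E\Big[\frac{\omega^i}{S-\omega^i+(\kappa+1)G}\Big]
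\ge\sum_{i<N}\frac{\E[\omega^i]}{\E[S-\omega^i]+(\kappa+1)G}
\ge\frac{\E[S]}{\E[S]+(\kappa+1)G}.
\]
Now use $\E[S]\ge(N-1)G/B_T$ and $\E[\eta^N]\ge(\E[\eta])^N$.
\end{proof}

\begin{proposition}\label{prop:erase}
There are Markov kernels $R_I$, indexed by the subsets $I$ of $\{1,\dots,T\}$, such that
\begin{equation}\label{eq:erase}
P^\theta(x,\cdot)=\sum_I\epsilon^{|I|}(1-\epsilon)^{T-|I|}R_I(x_{I^c},\cdot),\qquad x\in\X^T .
\end{equation}
Moreover, for each $t$, the output at time $t$ is a fresh particle with probability at least $\epsilon$.
\end{proposition}
\begin{proof}
Let $G_t=\sup_xg^\theta(x,Y_t)$, $S_t=\sum_{i<N}\omega_t^i$ and $\eta_t=S_t/(S_t+\kappa G_t)$. The \emph{selections from generation $t$} are the indices $A_{t+1}^1,\dots,A_{t+1}^N$ if $t<T$, and the index $J$ if $t=T$. Each has a law of the form $p(j)\propto\omega_t^jv_j$, where $\max_j v_j\le\kappa\min_jv_j$. Since $\omega_t^N\le G_t$, we have $p(\{1,\dots,N-1\})\ge\eta_t$. Hence
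\[
p=\eta_tp^++(1-\eta_t)p^-,
\]
where $p^+$ is $p$ conditioned on $\{1,\dots,N-1\}$ and $p^-$ is a probability vector. Neither $\eta_t$ nor $p^+$ involves $x_t$.

Introduce conditionally independent Bernoulli$(\eta_t)$ coins $c_t^1,\dots,c_t^N$. Draw $A_{t+1}^i$ from $p^+$ if $c_t^i=1$, and from $p^-$ otherwise. For $J$, use the coin $c_T^1$. We now carry out stage $t$ of the sweep in the following order, omitting the ancestors when $t=1$.
\begin{enumerate}[label=(\alph*)]
\item Draw $A_t^i$ for $i<N$, using the coins $c_{t-1}^i$.
\item Draw the fresh particles $X_t^i$, the coins $c_t^i$, and an independent uniform variable $U_t$ on $[0,1]$. Let $q_t$ be the conditional probability, given the history at the end of (a), that all $N$ coins equal $1$. Put $t$ in the set $I$ if they all equal $1$ and $U_t\le\epsilon/q_t$.
\item If $t\notin I$, read $x_t$, set $X_t^N=x_t$, and draw $A_t^N$ using the coin $c_{t-1}^N$. If $t\in I$, do nothing.
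\end{enumerate}
This does not change the law of the output. The draw of $A_t^N$ can be delayed because step (b) does not involve it. If $t\in I$, every selection from generation $t$ uses $p^+$, so $X_t^N$, $\omega_t^N$ and $A_t^N$ are never needed. A selection that uses $p^-$ occurs only if $t\notin I$, and then $x_t$ has been read.

Given the history at the end of (a), the fresh weights are independent, and their means are at least $G_t/B_T$ by the definition of $B$. Lemma~\ref{lem:jensen} gives $q_t\ge\epsilon$. Thus the conditional probability that $t\in I$ is exactly $\epsilon$, whatever the history. We may therefore draw the indicators of $I$ in advance as independent Bernoulli$(\epsilon)$ variables, and perform each step (b) conditionally on its indicator. This conditional law depends only on the history, which involves only coordinates already read. So the procedure uses $x$ only through $x_{I^c}$, which proves \eqref{eq:erase}. For $t\in I$, the output at time $t$ is fresh.
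\end{proof}

\subsection{Erasure reduces entropy}\label{sec:entropy}

Under $\phi^\theta$, the trajectory is a Markov chain. Its transition into time $t$ is proportional to $m^\theta(x,x')\lambda_t(\dd x')$. Here $\lambda_t$ is the probability measure whose density with respect to $\gamma$ is proportional to the likelihood of $Y_{t:T}$ given $X_t=x'$. By \ref{A1}, this transition has a density in $[1/\kappa,\kappa]$ with respect to $\lambda_t$. Each step therefore contracts total variation distances, and oscillations of functions, by the factor
\[
\tau=1-1/\kappa .
\]
Start the chain from two arbitrary laws at time $t-n_0$. At time $t$, their densities with respect to $\lambda_t$ are at least $1/\kappa$ and differ by at most $\kappa\tau^{n_0-1}$. Their ratio $r$ thus satisfies
\begin{equation}\label{eq:ratio}
|r-1|\le\kappa^2\tau^{n_0-1}\le1/5 .
\end{equation}
The next lemma is a form of the two-block estimate of \citet{Cesi} and \citet{DPP}.

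\begin{lemma}\label{lem:two}
Let $\lambda$ be a distribution on a product of two spaces, with density $r$ with respect to the product of its marginals $\lambda_1$ and $\lambda_2$. Suppose that $|r-1|\le1/5$. Then every distribution $\mu$, with marginals $\mu_1$ and $\mu_2$, satisfies
\[
\tfrac45\big\{\KL{\mu_1}{\lambda_1}+\KL{\mu_2}{\lambda_2}\big\}\le\KL{\mu}{\lambda}.
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite. Let $f_i=\dd\mu_i/\dd\lambda_i$ and $K_i=\KL{\mu_i}{\lambda_i}$. By \eqref{eq:gibbs}, $K_1+K_2\le\KL\mu\lambda+\ln\lambda(f_1f_2)$. The function $r-1$ integrates to zero in each variable. Together with Pinsker's inequality, this gives
\[
\lambda(f_1f_2)-1=\iint(f_1-1)(f_2-1)(r-1)\,\dd\lambda_1\dd\lambda_2\le\tfrac25\sqrt{K_1K_2}\le\tfrac15(K_1+K_2).\qedhere
\]
\end{proof}

Fix a distribution $\mu$ on $\X^T$ with $D:=\KL{\mu}{\phi^\theta}<\infty$. For disjoint sets of times $A$ and $C$, let
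\[
D(A\mid C)=\int\KL{\mu(x_A\in\cdot\mid x_C)}{\phi^\theta(x_A\in\cdot\mid x_C)}\,\dd\mu ,\q\quad D(A)=D(A\mid\emptyset).
\]
The chain rule reads $D(A\cup A'\mid C)=D(A\mid C)+D(A'\mid A\cup C)$. By convexity of relative entropy,
\begin{equation}\label{eq:conv}
D(A\mid C)\le D(A\mid C')
\end{equation}
whenever $C\subset C'$ and, under $\phi^\theta$, $x_A$ is independent of $x_{C'\setminus C}$ given $x_C$. Below, all intervals are intersected with $\{1,\dots,T\}$.

\begin{lemma}\label{lem:skeleton}
One of the $n$ sets $Z_a=\{t\in[1,T]:t\equiv a\pmod n\}$ satisfies $D(Z_a)\le D/2$.
\end{lemma}
\begin{proof}
Let $d_t=D(\{t\}\mid[1,t-1])$ and $e_t=D(\{t\}\mid[1,t-n])$, so that $\sum_td_t=D$. The chain rule, the Markov property and \eqref{eq:conv} give $D(Z_a)\le\sum_{t\in Z_a}e_t$.

Condition on $x_{[1,t-n]}$, and apply Lemma~\ref{lem:two} to the block $x_{(t-n,\,t-n_0]}$ and the single variable $x_t$. Its hypothesis holds by \eqref{eq:ratio}, and trivially if the block is empty. After integration and the chain rule, we obtain
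\[
\frac45\Big(\sum_{s\in(t-n,\,t-n_0]}d_s+e_t\Big)\le\sum_{s\in(t-n,\,t]}d_s .
\]
Hence $\frac45e_t\le\frac15\sum_{s\in(t-n,\,t-n_0]}d_s+\sum_{s\in(t-n_0,\,t]}d_s$. Summing over $t$ gives
\[
\sum_{a=1}^nD(Z_a)\le\sum_te_t\le\frac54\Big(\frac{n-n_0}5+n_0\Big)D=\frac{9n}{20}D .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sweep}
For all $\theta$ and $\mu$, $\KL{\mu P^\theta}{\phi^\theta}\le(1-\alpha)\KL{\mu}{\phi^\theta}$.
\end{proposition}
\begin{proof}
Assume $D<\infty$. By invariance, \eqref{eq:erase}, convexity and data processing,
\[
\KL{\mu P^\theta}{\phi^\theta}=\KL{\mu P^\theta}{\phi^\theta P^\theta}\le\E[D(I^c)],
\]
where $I$ contains each time independently with probability $\epsilon$.

Let $Z$ be the set given by Lemma~\ref{lem:skeleton}, and let $L_1,L_2,\dots$ be the maximal intervals of its complement. Each has fewer than $n$ points, and under $\phi^\theta$ they are independent given $x_Z$. Put $\Delta_j=D(L_j\mid Z\cup L_1\cup\dots\cup L_{j-1})$, so that $\sum_j\Delta_j=D-D(Z)$. The set $I^c$ is contained in the union of $Z$ and of those $L_j$ that are not subsets of $I$. The chain rule and \eqref{eq:conv} give
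\[
D(I^c)\le D(Z)+\sum_{j:\,L_j\not\subset I}\Delta_j .
\]
Since $\PP(L_j\subset I)\ge\epsilon^n$, we conclude that $\E[D(I^c)]\le D-\epsilon^n(D-D(Z))\le(1-\alpha)D$.
\end{proof}

\subsection{The parameter update}\label{sec:param}

Assumption \ref{A2} implies that, for all $\theta$,
\begin{equation}\label{eq:dens}
e^{-2\sum_tb_t}\gamma^{\otimes T}\le\phi^\theta\le e^{2\sum_tb_t}\gamma^{\otimes T}.
\end{equation}
The same bounds hold for any mixture of the $\phi^\theta$, and in particular for $\phi$.

Let $\mu=f\phi$ be the current law of the trajectory. After $\theta$ has been drawn, the pair has law $f(x)\Pi(\dd\theta,\dd x)$. The law $\bar\mu$ of the parameter, and the conditional law $\mu^\theta$ of the trajectory, are then
\[
\bar\mu=h\pi,\qquad \mu^\theta=\frac{f\phi^\theta}{h(\theta)},\qquad\text{where }h(\theta)=\phi^\theta(f)>0 .
\]
Define
\[
\mathcal H(\mu)=\int\KL{\mu^\theta}{\phi^\theta}\,\bar\mu(\dd\theta),\qquad
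\mathcal I(\mu)=\int|\nabla\ln h|^2\,\dd\bar\mu .
\]

\begin{lemma}\label{lem:iter}
Suppose that $\KL\mu\phi<\infty$, and let $\nu'$ be the law of the pair after one full iteration. Then
\begin{align}
\KL\mu\phi&=\KL{\bar\mu}\pi+\mathcal H(\mu),\label{eq:split}\\
\KL{\nu'}\Pi&\le\KL\mu\phi-\alpha\mathcal H(\mu),\label{eq:drop}\\
\mathcal I(\mu)&\le2V_T\mathcal H(\mu).\label{eq:fisher}
\end{align}
\end{lemma}
\begin{proof}
Identity \eqref{eq:split} is the chain rule for $\KL{f\Pi}{\Pi}=\KL\mu\phi$. Since $\nu'=\bar\mu(\dd\theta)\,\mu^\theta P^\theta(\dd x)$, the chain rule and Proposition~\ref{prop:sweep} give \eqref{eq:drop}.

By \ref{A2} and \eqref{eq:dens}, $h$ is $C^1$ and can be differentiated under the integral sign. As $f$ does not depend on $\theta$,
\begin{equation}\label{eq:grad}
\nabla\ln h(\theta)=\mu^\theta(\nabla\Psi^\theta)-\phi^\theta(\nabla\Psi^\theta).
\end{equation}
Fix $\theta$ and a unit vector $v$, and let $F=\langle v,\nabla\Psi^\theta\rangle$. Its $t$th summand is a function of $(x_{t-1},x_t)$ with oscillation at most $2b_t$. Consider the martingale $\phi^\theta(F\mid x_{1:t})$. Given $x_{1:t-1}$, its $t$th increment ranges in an interval of length at most
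\[
a_t=2b_t+2\sum_{s>t}\tau^{s-t-1}b_s .
\]
Young's convolution inequality gives $\sum_ta_t^2\le4V_T$. By Hoeffding's lemma, $\ln\phi^\theta(e^{z(F-\phi^\theta(F))})\le z^2V_T/2$ for all real $z$. Using \eqref{eq:gibbs} and optimizing in $z$, we get
\[
\big(\mu^\theta(F)-\phi^\theta(F)\big)^2\le2V_T\KL{\mu^\theta}{\phi^\theta}.
\]
Take the supremum over $v$, use \eqref{eq:grad}, and integrate with respect to $\bar\mu$. This proves \eqref{eq:fisher}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
We may assume that $\KL\mu\phi<\infty$. By $\mathrm{LSI}(\rho)$ and \eqref{eq:fisher}, $\KL{\bar\mu}\pi\le V_T\mathcal H(\mu)/\rho$. Then \eqref{eq:split} gives
\[
\mathcal H(\mu)\ge\frac{\rho}{\rho+V_T}\KL\mu\phi ,
\]
and the first inequality of the theorem follows from \eqref{eq:drop}. The second is data processing.
\end{proof}

\subsection{Arbitrary initial trajectories}\label{sec:start}

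\begin{lemma}\label{lem:renew}
Let $k_1$ and $\Lambda$ be as in \eqref{eq:k1}. Run $k_1$ sweeps from any trajectory, with parameters that may depend on the past. The law of the result is within $\delta/2$, in total variation, of a law $\mu$ that satisfies $\KL\mu\phi\le\Lambda$ and $\KL{\mu}{\phi^\theta}\le\Lambda$ for all $\theta$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the event that, for every $t$, at least one of the sweeps outputs a fresh particle at time $t$. By Proposition~\ref{prop:erase}, $\PP(\mathcal A^c)\le T(1-\epsilon)^{k_1}\le\delta/2$. Let $\mu$ be the law of the result given $\mathcal A$.

On $\mathcal A$, each coordinate of the result is a fresh particle of one of the sweeps. There are at most $(k_1N)^T$ ways to choose a sweep and an index for every $t$. Each fresh particle is drawn, given the past, from a density bounded by $\sigma_+$. For a fixed choice, the joint law of the $T$ chosen particles is thus at most $\sigma_+^T\gamma^{\otimes T}$. A union bound gives $\mu\le2(k_1N\sigma_+)^T\gamma^{\otimes T}$, and \eqref{eq:dens} completes the proof.
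\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
After $k_1$ iterations, replace the law of the trajectory by the law $\mu$ of Lemma~\ref{lem:renew}, at a cost of $\delta/2$. By Theorem~\ref{th:1}, the remaining iterations reduce the entropy to at most $\delta^2/2$. Pinsker's inequality bounds the remaining distance by $\delta/2$.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{sec:proof2}

Here $C$ and $c$ denote positive constants, independent of $T$, that may change from line to line. The first lemma is a variant of classical results \citep{Ler,DMR}. We prove it because we need convergence on all of $\Theta$, for possibly misspecified models.

\begin{lemma}\label{lem:lik}
Under \ref{A1}--\ref{A3}, $\ell_T/T$ converges almost surely in $C^2(\Theta)$ to a deterministic function $\ell$.
\end{lemma}
\begin{proof}
Let $L_{s:t}^\theta$ be the log-likelihood of $Y_{s:t}$ when $X_s\sim\gamma$. Since $\sigma_-\le1\le\sigma_+$, we have $|\ln m^\theta|\le\ln\kappa$. Hence
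\[
|\ell_T(\theta)-L^\theta_{1:T}|\le\ln\kappa,\qquad |L^\theta_{1:t}-L^\theta_{1:s}-L^\theta_{s+1:t}|\le\ln\kappa .
\]
By Kingman's subadditive ergodic theorem, $\ell_T(\theta)/T$ converges almost surely to a constant for each $\theta$.

Let primes denote derivatives in a fixed unit direction. With moments taken under $\phi^\theta$,
\[
\ell_T'=\E\Psi',\qquad \ell_T''=\E\Psi''+\mathrm{Var}\,\Psi',\qquad
\ell_T'''=\E\Psi'''+3\,\mathrm{Cov}(\Psi',\Psi'')+\E(\Psi'-\E\Psi')^3 .
\]
If $F_1$ is a function of $x_{1:s}$ and $F_2$ is a function of $x_{t:T}$, with $s\le t$, then $|\mathrm{Cov}(F_1,F_2)|\le2\|F_1\|_\infty\|F_2\|_\infty\tau^{t-s}$. The two covariances above are therefore at most $C\sum_tb_t^2$ in absolute value.

For three centred summands with indices $s\le t\le w$, split their product at the larger of the two gaps. Its expectation is at most $Cb_sb_tb_w\tau^{((w-s)/2-1)_+}$ in absolute value. Since $3b_sb_tb_w\le b_s^3+b_t^3+b_w^3$, the third central moment is bounded by $C\sum_tb_t^3$.

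By the ergodic theorem, $\ell_T/T$ is thus almost surely bounded in $C^3(\Theta)$. Convergence on a countable dense set and the Arzel\`a--Ascoli theorem complete the proof.
\end{proof}

From now on we work on an event of probability one on which the conclusion of Lemma~\ref{lem:lik} holds, $T^{-1}\sum_tb_t^2\to\E[b(Y_1)^2]$, and $B_T=O(T^{1/r})$. The last property follows from \ref{A3} and the Borel--Cantelli lemma. Together with \eqref{eq:eps}, it gives $\alpha^{-1}=T^{O(1)}$, and it also proves the last two assertions of the theorem. All statements below are for $T$ large enough. Put
\[
u_T=T^{-1}\ln\pi,\qquad u=\ell-\ell(\ts)\le0 .
\]
By Laplace's principle, $u_T\to u$ in $C^2(\Theta)$. Moreover $\ln\pi(\cdot\mid x)$ is $CT$-Lipschitz, and a ball of radius $1/T$ centred in $\Theta$ meets $\Theta$ in volume at least $cT^{-d}$. Hence
\begin{equation}\label{eq:peak}
\sup_{\theta,x}\pi(\theta\mid x)\le CT^d .
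\end{equation}

The next lemma takes the place of the log-Sobolev inequality while the chain is far from equilibrium.

\begin{lemma}\label{lem:far}
Let $\Theta'\subset\Theta$ be compact with $\Theta'\cap\mathcal S\subset\{\ts\}$, and let $\zeta>0$. There is $c_\zeta\in(0,1)$ such that, for all large $T$,
\[
\mathcal H(\mu)\ge c_\zeta\KL\mu\phi
\]
for every $\mu$ with $\zeta T\le\KL\mu\phi<\infty$ and $\bar\mu(\Theta\setminus\Theta')\le1/T$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, it suffices to treat the case $\KL{\bar\mu}\pi\ge\frac12\KL\mu\phi$. The density $h\pi$ of $\bar\mu$ is a mixture of the densities $\pi(\cdot\mid x)$, so \eqref{eq:peak} gives
\[
\KL{\bar\mu}\pi\le\ln(CT^d)-T\bar\mu(u_T)\le T\big(\bar\mu(|u|)+o(1)\big),
\]
uniformly in $\mu$. It follows that $\KL\mu\phi\le CT$ and $\bar\mu(|u|)\ge\zeta/3$. Since $u$ is bounded, the compact set $\Gamma=\Theta'\cap\{|u|\ge\zeta/6\}$ has $\bar\mu(\Gamma)\ge c$. This set contains no point of $\mathcal S$.

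Consider the projected gradient
\[
\xi(\theta)=\mathrm{proj}_\Theta\big(\theta+\nabla u(\theta)\big)-\theta .
\]
This vector field is Lipschitz and vanishes exactly on $\mathcal S$. The characterization of the projection onto a convex set gives $\langle\xi,\nabla u\rangle\ge|\xi|^2$. Therefore $\bar\mu(\langle\xi,\nabla u\rangle)\ge\bar\mu(\Gamma)\min_\Gamma|\xi|^2\ge c$, and so $\bar\mu(\langle\xi,\nabla u_T\rangle)\ge c/2$.

Since $\theta+\xi(\theta)\in\Theta$, the outward normal component of $\xi$ on $\partial\Theta$ is non-positive. The divergence theorem gives $\int_\Theta\mathrm{div}(h\pi\xi)\,\dd\theta\le0$, that is,
\[
\bar\mu(\langle\xi,\nabla\ln h\rangle)+T\bar\mu(\langle\xi,\nabla u_T\rangle)+\bar\mu(\mathrm{div}\,\xi)\le0 .
\]
By the Cauchy--Schwarz inequality, $\|\xi\|_\infty\sqrt{\mathcal I(\mu)}\ge cT-C$. As $V_T\le CT$, \eqref{eq:fisher} yields $\mathcal H(\mu)\ge cT$. Combined with $\KL\mu\phi\le CT$, this proves the lemma.
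\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By \ref{A4}, we can choose a closed ball $\Theta_0\subset\Theta$ centred at $\ts$, and constants $c_0,\beta>0$, such that $\nabla^2u\le-2c_0\,\mathrm{Id}$ on $\Theta_0$ and $u\le-4\beta$ outside $\Theta_0$. Then
\begin{equation}\label{eq:local}
\nabla^2\ln\pi\le-c_0T\,\mathrm{Id}\ \text{ on }\Theta_0,\qquad \pi(\Theta\setminus\Theta_0)\le e^{-3\beta T}.
\end{equation}
We will use repeatedly that a bound $\mu\le M\phi$ implies $\bar\mu\le M\pi$ and is preserved by an iteration. Both facts follow from the invariance of $\Pi$.

\smallskip\noindent\emph{Step 1: initialization.}
Take $\delta=1/T$ in \eqref{eq:k1}. Then $k_1\le C\alpha^{-1}\ln T$ and $\Lambda=O(T\ln T)$.

In case (i), set $\Theta'=\Theta$. After $k_1$ iterations, the law of the trajectory is within $1/T$ of the law given by Lemma~\ref{lem:renew}. Call the latter $\mu_0$.

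In case (ii), let $\theta_0$ be the initial parameter, with $\ell(\theta_0)\ge l$. By Lemma~\ref{lem:renew}, Proposition~\ref{prop:sweep} and Pinsker's inequality, $C\alpha^{-1}\ln T$ sweeps at $\theta_0$ bring the trajectory within $1/T$ of $\mu_0:=\phi^{\theta_0}$. Choose $a$ and $a'$ with $\ell(\ts)-l<a<a'<\ell(\ts)-\ell_\dagger$, and set $\Theta'=\{u\ge-a'\}$. Then $\Theta'\cap\mathcal S=\{\ts\}$. Bayes' formula and \eqref{eq:peak} give, uniformly in $\theta_0$,
\[
\frac{\dd\mu_0}{\dd\phi}(x)=\frac{\pi(\theta_0\mid x)}{\pi(\theta_0)}\le e^{aT}.
\]

In both cases, let $\mu_j$ be the law of the trajectory after $j$ further iterations from $\mu_0$. We have
\[
\KL{\mu_0}\phi=O(T\ln T),\qquad \bar\mu_j(\Theta\setminus\Theta')\le1/T\quad\text{for all }j .
\]
The second bound is trivial in case (i). In case (ii) it holds because $\bar\mu_j(\Theta\setminus\Theta')\le e^{aT}\pi(\Theta\setminus\Theta')\le e^{(a-a'+o(1))T}$.

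\smallskip\noindent\emph{Step 2: reaching a small entropy per observation.}
Fix $\delta_0\in(0,1/2)$ and let $\zeta=\delta_0\beta/2$. By Lemma~\ref{lem:far} and \eqref{eq:drop}, each iteration multiplies $\KL{\mu_j}\phi$ by at most $1-\alpha c_\zeta$, as long as this entropy is at least $\zeta T$. Hence $\KL{\mu_j}\phi\le\zeta T$ for some $j=O(\alpha^{-1}\ln\ln T)$. For large $T$, this $j$ is at most $\alpha^{-1}\ln T$.

Let $f=\dd\mu_j/\dd\phi$. Since $\mu_j((\ln f)_+)\le\KL{\mu_j}\phi+1$, Markov's inequality gives $\mu_j(f>e^{\beta T})\le\delta_0$. Thus $\mu_j$ is within $\delta_0$ of its conditional law $\mu'$ given $\{f\le e^{\beta T}\}$, and $\mu'\le2e^{\beta T}\phi$.

\smallskip\noindent\emph{Step 3: convergence near $\ts$.}
Consider the PG sampler for the prior restricted to $\Theta_0$. Its target $\Pi_0$ is $\Pi$ conditioned on $\{\theta\in\Theta_0\}$. Start this sampler and the original one from $\mu'$. They can be coupled so that they agree until the original one draws a parameter outside $\Theta_0$. By \eqref{eq:local}, this happens within $k$ iterations with probability at most $2ke^{-2\beta T}$.

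A probability density on a convex set whose logarithm has Hessian at most $-\rho\,\mathrm{Id}$ satisfies $\mathrm{LSI}(\rho)$ \citep{BE,BL}. By \eqref{eq:local}, Theorem~\ref{th:1} therefore applies to the restricted sampler with $\rho=c_0T$, so that $V_T/\rho\le C$. By \eqref{eq:dens}, the entropy of $\mu'$ relative to the trajectory marginal of $\Pi_0$ is at most $CT$. After $k=\lceil C\alpha^{-1}\ln T\rceil$ iterations, the restricted sampler is thus within $1/T$ of $\Pi_0$. Also $\tv{\Pi_0-\Pi}\le e^{-3\beta T}$.

\smallskip
Each of the three steps uses at most $C\alpha^{-1}\ln T$ sweeps, where $C$ is deterministic and does not depend on $\delta_0$ or $l$. Further iterations cannot increase the distance to $\Pi$. Choosing $C_\star$ accordingly, the distances in (i) and (ii) are at most
\[
\frac2T+\delta_0+2ke^{-2\beta T}+e^{-3\beta T},
\]
uniformly over the stated initial conditions. Since $k=T^{O(1)}$, the upper limit of this bound is $\delta_0$. As $\delta_0$ is arbitrary, the theorem follows.
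\end{proof}

\end{document}
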